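\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\PP{{\mathbb P}}
\def\sfw{{\sf w}}
\def\sfx{{\sf x}}
\def\sM{{\sf M}}
\def\sT{{\sf T}}
\def\pd{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\ve{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[3-Calabi-Yau algebras: an elementary proof]{An elementary proof of the
classification of 3-Calabi-Yau algebras with 3 generators and 3 quadratic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calabi-Yau algebras, superpotentials, quadratic algebras, plane cubics.}
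\subjclass{16E65, 16S37, 16S38}

\begin{abstract}
Let $\sfw$ be a cubic superpotential in three variables over an algebraically closed
field of characteristic other than 2 and 3. Mori and Smith determined, in terms of a
plane cubic attached to $\sfw$, when the Jacobian algebra $J(\sfw)$ is 3-Calabi-Yau.
Their proof rests on the Artin-Tate-Van den Bergh theory of regular algebras. We give a
short proof that uses neither that theory nor Gr\"obner bases. If every cyclic
derivative of $\sfw$ has rank at least 2, an induction with $3\times 3$ matrices shows
that $J(\sfw)$ is 3-Calabi-Yau. Otherwise $\sfw$ has one of three shapes, and $J(\sfw)$
contains a free algebra on two words. The classification is read off from the three
shapes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By a theorem of Bocklandt \cite[Thm.~3.1]{B}, a quadratic 3-Calabi-Yau algebra on three
generators is the Jacobian algebra of a cubic superpotential. Mori and Smith \cite{MS}
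found exactly which superpotentials occur. This paper gives a simpler proof of their
theorem.

\subsection{}
We work over an algebraically closed field $k$ in which $6\ne 0$. Let $V$ be a vector
space with basis $x,y,z$, also written $x_1,x_2,x_3$, and with tensor algebra $TV$. We
view elements of $V$ as linear forms on $V^*$, and put $\PP^2=\PP(V^*)$.

\subsection{Calabi-Yau algebras}
A graded algebra $A$, with enveloping algebra $A^e$, is {\sf 3-Calabi-Yau}, or 3-CY, if
it has a finite resolution by finitely generated projective bimodules and the graded
bimodule $\Ext^i_{A^e}(A,A^e)$ is zero for $i\ne3$ and a shift of $A$ for $i=3$.

\subsection{Jacobian algebras}
Let $c,s:V^{\otimes3}\to V^{\otimes3}$ be the averages over the cyclic permutations, and
over all permutations, of the tensor factors. For $\sfw\in V^{\otimes3}$ and $p\in V^*$,
the {\sf cyclic derivative} of $\sfw$ in the direction $p$ is
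$$
\pd_p\sfw\;:=\;(p\otimes1\otimes1)\big(3c(\sfw)\big)\;\in\;V\otimes V .
$$
The basis dual to $x,y,z$ gives the usual $\pd_x,\pd_y,\pd_z$; for example,
$\pd_z(xyz)=xy$. The {\sf Jacobian algebra} of $\sfw$ is
$J(\sfw):=TV/(\pd_p\sfw \mid p\in V^*)$.

\subsection{The classification}
Let $f=\overline{\sfw}\in k[x,y,z]$ be the commutative image of $\sfw$, and let $H(f)$
be the determinant of its matrix $\nabla^2f$ of second derivatives. Since $c-s$ is the
antisymmetrizer, there is a scalar $\mu=\mu(\sfw)$ such that
$$
c(\sfw)-s(\sfw)=\mu\,\sfw_0,\qquad
\sfw_0:=\tfrac13(xyz+yzx+zxy-yxz-xzy-zyx).
$$
Define subschemes of $\PP^2$ by
$$
E:=\{f=0\},\qquad E':=\{H(f)+24\mu^2f=0\}.
$$

\begin{thm}[{Mori-Smith \cite[Table 1]{MS}}]
\label{thm.main}
For every $\sfw\in V^{\otimes3}$, whether $J(\sfw)$ is 3-Calabi-Yau is given by
Table \ref{main.table}.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
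\begin{tabular}{|l||l|l|}
\hline
$E$ & $c(\sfw)=s(\sfw)$ \ (\S\ref{sect.sym}) & $c(\sfw)\ne s(\sfw)$ \ (\S\ref{sect.nonsym})\\
\hline\hline
$\PP^2$; triple line; & &\\
double line and line; & &\\
three concurrent lines; & never & always\\
conic and tangent line; & &\\
cuspidal cubic & &\\
\hline
triangle & always & iff $H(f)\ne8\mu^2f$\\
conic and secant line & always & iff $E'$ is not a triangle\\
nodal cubic & always & iff $E'$ is not a triangle\\
\hline
smooth cubic & iff $j(E)\ne0$ & always\\
\hline
\end{tabular}
\vskip .1in
\caption{The cases in which $J(\sfw)$ is 3-Calabi-Yau.}
\label{main.table}
\end{table}

A change of basis multiplies $\mu$ by the determinant of the substitution and $H(f)$ by
the square of that determinant. So the conditions in the table are independent of the
basis.

\subsection{The method of proof}
Call $\sfw$ {\sf non-degenerate} if the tensor $\pd_p\sfw$ has rank at least 2 for every
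$p\ne0$, and {\sf degenerate} otherwise. In \S\ref{sect.CY} we prove the following
dichotomy.

\begin{thm}
\label{thm.dichotomy}
Let $\sfw\in V^{\otimes3}$.
\begin{enumerate}
\item If $\sfw$ is non-degenerate, then $J(\sfw)$ is 3-Calabi-Yau.
\item If $\sfw$ is degenerate, then $J(\sfw)$ contains a free algebra on two generators
and is not 3-Calabi-Yau.
\end{enumerate}
\end{thm}

The key to (1) is Lemma \ref{lem.key}: a syzygy of the linear forms vanishing at a point
of $E'$ produces a syzygy of lower degree at another point of $E'$, so all such syzygies
can be found by one induction. For (2) we solve the equation $\pd_p\sfw=uv$ for $\sfw$.
The solutions have three shapes, and Table \ref{main.table} records which cubics those
shapes define. No individual algebra has to be tested for regularity.

\subsubsection{Earlier proofs}
Non-degeneracy is the condition of Artin, Tate, and Van den Bergh. Their theorem that it
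characterizes Artin-Schelter regularity \cite[Thm.~1]{ATV1} is proved with twisted
homogeneous coordinate rings of cubic divisors. Mori and Smith quote that theorem, the
theorem that 3-dimensional regular algebras are domains \cite[Thm.~3.9]{ATV2}, and Van
den Bergh's formula for the Nakayama automorphism. They then run through normal forms for
$f$, treating smooth cubics by means of the Hesse form and the known list of non-regular
Sklyanin algebras. Iyudu and Shkarin \cite[Thm.~1.6]{IS2} sort all the $J(\sfw)$ into
eighteen classes, give the Hilbert series of each, and identify the Calabi-Yau ones. They
also replace the geometry by Gr\"obner basis computations in the case of Sklyanin
algebras \cite{IS1,IS3}.

Our proof of Theorem \ref{thm.main} uses none of these results. Besides basic facts about
minimal resolutions, it quotes one formal consequence of the Calabi-Yau property (in
Proposition \ref{prop.formal}), the list of types of plane cubics that labels the table,
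and the Weierstrass equation that defines $j(E)$.

\subsubsection{Sources of the ideas}
The complexes in \S\ref{sect.prelim} and their self-duality are standard
\cite{AS,B,G}. Lemma \ref{lem.key} is a form of the linear resolution of a point module,
which is obtained in \cite{ATV2} for algebras already known to be regular. Here it comes
first, and regularity follows. Induction over a family of modules that is closed under
syzygies is the idea of a Koszul filtration, due to Conca, Trung, and Valla \cite{CTV}.
It was applied to commutative Gorenstein algebras of socle degree 3 in \cite{CRV} and
extended to non-commutative algebras in \cite{P}. The argument in \S\ref{ssect.nondeg}
is modelled on such a filtration of the quadratic dual of $J(\sfw)$. It is also related
to the use of linear modules by Tate and Van den Bergh \cite{TV}. Exponential growth in
the degenerate cases can be seen from the Hilbert series in \cite{IS2}. The Hessian
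computation in \S\ref{sect.nonsym} and the determinant in \S\ref{sect.pt} are those of
\cite{MS}.

\subsection{Some consequences}
For completeness we also recover the nine exceptional algebras and the zero-divisor
criteria of \cite{MS} (\S\ref{ssect.nine}), and the fact that $E'$ is the point scheme
(\S\ref{sect.pt}). These supplements quote \cite{ATV1,ATV2} and play no part in the proof
of Theorem \ref{thm.main}.

\section{Preliminaries}
\label{sect.prelim}

From now on $A=J(\sfw)$.

\subsection{Notation}
Write $3c(\sfw)=\sum t_{ijl}\,x_ix_jx_l$, so that $t_{ijl}=t_{jli}$. Put
$\sfx=(x,y,z)^\sT$, and identify $p\in V^*$ with the column whose entries are
$p_i=x_i(p)$. Define a matrix $\sM$ with entries in $V$, and scalar matrices $N_p$, by
$$
\sM_{il}=\sum_jt_{ijl}\,x_j,\qquad (N_p)_{jl}=\sum_ip_i\,t_{ijl}.
$$
Then $\pd_p\sfw=\sfx^\sT N_p\sfx$, so the rank of $\pd_p\sfw$ is that of $N_p$. Comparing
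entries and using $t_{ijl}=t_{jli}$ gives, for all $p,q\in V^*$,
\begin{equation}
\label{eq.ids}
p^\sT\sM=\sfx^\sT N_p,\qquad \sM p=N_p\sfx,\qquad (N_pq)^\sT=p^\sT N_q .
\end{equation}
In particular, the entries of $\sM\sfx$, and those of $\sfx^\sT\sM$, are the relations
$\pd_x\sfw,\pd_y\sfw,\pd_z\sfw$.

\subsection{Two complexes}
Elements of $A^3$ are rows, and matrices act on the right. Since $\sM\sfx$ and
$\sfx^\sT\sM$ vanish over $A$, there is a complex of graded left modules
\begin{equation}
\label{eq.K}
0\longrightarrow A(-3)\xrightarrow{\ \sfx^\sT\ }A(-2)^3\xrightarrow{\ \sM\ }
A(-1)^3\xrightarrow{\ \sfx\ }A\longrightarrow k\longrightarrow0 .
\end{equation}
It is clearly exact at $k$ and at $A$. It is exact at the next term too.

\begin{lem}
\label{lem.pres}
If $\xi\in A_n^3$ and $\xi\sfx=0$, then $\xi=\eta\sM$ for some $\eta\in A_{n-1}^3$.
\end{lem}
\begin{pf}
Let $I\subseteq TV$ be the defining ideal and $R$ the span of the relations. Then
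$I=IV+(TV)R$. So if $\tilde\xi$ lifts $\xi$ to $TV$, then
$\tilde\xi\sfx=\zeta\sfx+\tilde\eta\sM\sfx$ for homogeneous rows $\zeta$ over $I$ and
$\tilde\eta$ over $TV$. In the free algebra this forces
$\tilde\xi=\zeta+\tilde\eta\sM$.
\end{pf}

The next result is well known. We include its proof, which is formal.

\begin{prop}
\label{prop.formal}
\hfill
\begin{enumerate}
\item If \eqref{eq.K} is exact, then $A$ is 3-Calabi-Yau.
\item If $A$ is 3-Calabi-Yau, then $\dim A_n=\binom{n+2}{2}$ for all $n\ge0$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) Let $P_3,P_2,P_1,P_0$ be the free bimodules on $\{\omega\}$,
$\{\rho_1,\rho_2,\rho_3\}$, $\{e_1,e_2,e_3\}$, $\{\ve\}$, placed in degrees $3,2,1,0$.
Put
$$
d\omega=\sum_i(x_i\rho_i-\rho_ix_i),\qquad
d\rho_i=\sum_{j,l}t_{ijl}(x_je_l+e_jx_l),\qquad
de_i=x_i\ve-\ve x_i .
$$
The relations and $t_{ijl}=t_{jli}$ give $d^2=0$. Let $C$ be the augmented complex
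$P\to A$, $\ve\mapsto1$. Its terms are free right modules, and $C\otimes_Ak$ is
\eqref{eq.K}. The filtration of $C$ by the subcomplexes $CA_{\ge n}$ is finite in each
degree and has exact quotients $(C\otimes_Ak)\otimes A_n$. Hence $P$ resolves $A$.

The complex $\Hom_{A^e}(P,A^e)$ is free on the dual generators. If $g,h$ are generators,
a term $ahb$ in $dg$ contributes $bg^*a$ to $d^*h^*$. Thus
\begin{gather*}
d^*\ve^*=-\sum_i(x_ie_i^*-e_i^*x_i),\qquad
d^*e_i^*=\sum_{j,l}t_{ijl}(x_j\rho_l^*+\rho_j^*x_l),\\
d^*\rho_i^*=-(x_i\omega^*-\omega^*x_i).
\end{gather*}
Up to signs and a shift this is $P$ again. So $\Ext^i_{A^e}(A,A^e)$ is $A(3)$ for $i=3$
and zero otherwise.

(2) A connected graded 3-CY algebra has global dimension 3, and $\Ext^i_A(k,A)$ is zero
for $i\ne3$ and is $k(\ell)$, for some $\ell$, when $i=3$ \cite[Lem.~1.2]{RRZ}. Since $A$
is quadratic, the minimal resolution of ${}_Ak$ is therefore
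$$
0\to F\to A(-2)^m\to A(-1)^3\to A .
$$
Here $F$ has finite rank, because applying $-\otimes_Ak$ to a finite bimodule resolution
of $A$ resolves $k$ by finitely generated projectives. The dual complex is a minimal
resolution of the right module $k(\ell)$, so it ends with $A(\ell-1)^3\to A(\ell)$. Hence
$m=\ell=3$ and $F=A(-3)$, and the Hilbert series of $A$ is $(1-t)^{-3}$.
\end{pf}

\subsection{Cyclic equivalence}
\label{ssect.equiv}
Write $\sfw\sim\sfw'$ if $c(\sfw)=c(\sfw')$. Thus a word is equivalent to its rotations,
and $\pd_p\sfw$, $f$, and $\mu$ depend only on the class of $\sfw$. Conversely,
{\it $f$ and $\mu$ determine the class of $\sfw$}. Indeed, each commutative cubic
monomial other than $xyz$ comes from a single word up to rotation, and $\mu$ vanishes on
that word. The monomial $xyz$ comes from $xyz$ and $yxz$, on which $\mu$ is $\frac12$ and
$-\frac12$.

\subsection{Plane cubic curves}
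\label{ssect.cubics}
The first column of Table \ref{main.table} is the classical list of plane cubics
\cite[Ch.~4]{H}, in three blocks. The curves in the top block are singular and have no
node. Those in the middle block are singular and have only nodes.

The point $(0,0,1)$ is a singular point of the cubic $E$ exactly when
$f=Q(x,y)z+g(x,y)$, and it is a node exactly when the quadratic form $Q$ has rank 2. We
may take $Q$ to be $\a x^2$, with $\a\in k$, or $xy$. In the second case the terms $x^2y$
and $xy^2$ of $g$ can be absorbed into $z$. Hence:
\begin{enumerate}
\item[(a)] $E$ is in the top block if and only if $f=\a x^2z+g(x,y)$ in some basis;
\item[(b)] $E$ is in the middle block if and only if $f=xyz+\a x^3+\b y^3$ in some basis.
\end{enumerate}
A smooth cubic has, in some basis, a Weierstrass equation $y^2z=x^3+\a xz^2+\b z^3$, and
$j(E)=0$ if and only if $\a=0$.

\section{When is $J(\sfw)$ 3-Calabi-Yau?}
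\label{sect.CY}

\subsection{Non-degenerate superpotentials}
\label{ssect.nondeg}
In \S\ref{ssect.nondeg}, $\sfw$ is non-degenerate. So if $q\ne0$ and $N_q$ is singular,
then $N_q$ has rank exactly 2.

\begin{lem}
\label{lem.key}
Let $p,q\in V^*-\{0\}$ satisfy $p^\sT N_q=0$. If $\xi\in A_n^3$ and $\xi N_q\sfx=0$, then
$\xi=a\sfx^\sT+bp^\sT$ for some $a\in A_{n-1}$ and $b\in A_n$.
\end{lem}
\begin{pf}
We use induction on $n$, for all pairs $(p,q)$ at once. The case $n<0$ is trivial. By
Lemma \ref{lem.pres}, $\xi N_q=\eta\sM$ with $\eta\in A_{n-1}^3$. Choose $r\ne0$ with
$N_qr=0$. By \eqref{eq.ids},
$$
q^\sT N_r=0\qquad\hbox{and}\qquad \eta N_r\sfx=\eta\sM r=\xi N_qr=0 .
$$
The induction hypothesis for the pair $(q,r)$ gives $\eta=a'\sfx^\sT+aq^\sT$. Since
$\sfx^\sT\sM=0$,
$$
\xi N_q=\eta\sM=aq^\sT\sM=a\sfx^\sT N_q .
$$
The left kernel of the scalar matrix $N_q$ is spanned by $p^\sT$, so
$\xi-a\sfx^\sT\in Ap^\sT$.
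\end{pf}

\begin{lem}
\label{lem.nzd}
If $v\in V-\{0\}$, $a\in A_n$, and $av=0$, then $a=0$.
\end{lem}
\begin{pf}
We use induction on $n$, for all $v$ at once, the case $n<0$ being trivial. The cubic
form $r\mapsto\det N_r$ has a zero $r\ne0$ with $v(r)=0$. Choose $q\ne0$ with
$q^\sT N_r=0$. Then $N_qr=0$ by \eqref{eq.ids}, so there is also $p\ne0$ with
$p^\sT N_q=0$.

As $N_q$ has rank 2, the entries of $N_q\sfx$ span the linear forms vanishing at $r$. So
$v=\lambda N_q\sfx$ for a scalar row $\lambda$. Lemma \ref{lem.key}, applied to
$\xi=a\lambda$, gives
$$
a\lambda=a'\sfx^\sT+bp^\sT,\qquad a'\in A_{n-1}.
$$
Multiply by a non-zero scalar column $m$ with $\lambda m=p^\sT m=0$. This gives
$a'(\sfx^\sT m)=0$, so $a'=0$ by induction. Now $a\lambda N_q=bp^\sT N_q=0$. Since
$\lambda N_q$ is a non-zero scalar row, $a=0$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm.dichotomy}(1).}
By Lemma \ref{lem.pres} and Proposition \ref{prop.formal}(1), it suffices to show that
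\eqref{eq.K} is exact at $A(-3)$ and at $A(-2)^3$. The first follows from Lemma
\ref{lem.nzd}. For the second, let $\xi$ be homogeneous with $\xi\sM=0$. Choose $q\ne0$
with $\det N_q=0$ and $p\ne0$ with $p^\sT N_q=0$. Then $\xi N_q\sfx=\xi\sM q=0$, so
$\xi=a\sfx^\sT+bp^\sT$ by Lemma \ref{lem.key}. Hence $0=\xi\sM=b\,\sfx^\sT N_p$. Since
$N_p\ne0$, Lemma \ref{lem.nzd} gives $b=0$. Thus $\xi=a\sfx^\sT$.
\hfill$\square$\medskip

\subsection{Degenerate superpotentials}

\begin{lem}
\label{lem.shapes}
The superpotential $\sfw$ is degenerate if and only if, in some basis, it is cyclically
equivalent to one of
$$
{\rm(I)}\quad xyz+\a x^3+\b y^3,\qquad
{\rm(II)}\quad \a x^2z+g,\qquad
{\rm(III)}\quad z^3+g,
$$
where $\a,\b\in k$ and $g\in k\langle x,y\rangle_3$.
\end{lem}
\begin{pf}
In these three cases $\pd_z\sfw$ is $xy$, $\a x^2$, or $3z^2$, so $\sfw$ is degenerate.

Conversely, suppose $\pd_p\sfw=uv$ with $p\ne0$ and $u,v\in V$. The last identity in
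\eqref{eq.ids}, with $q=p$, says that
$$
v(p)\,u=u(p)\,v .
$$
We choose a basis with $x(p)=y(p)=0$ and $z(p)=1$, so that $\pd_p=\pd_z$, as follows. If
$u$ and $v$ are linearly independent, both vanish at $p$, and we take $x=u$, $y=v$.
Otherwise $uv=\ell^2$ for some $\ell\in V$. We arrange that $\ell\in kx$ if $\ell(p)=0$,
and that $\ell\in kz$ if $\ell(p)\ne0$. Then $\pd_z\sfw=\pd_z\sfw'$, where $\sfw'$ is
respectively $xyz$, $\a x^2z$, or a non-zero multiple of $z^3$.

No word in $c(\sfw-\sfw')$ begins with $z$, so by cyclic invariance none contains $z$.
Hence $\sfw\sim\sfw'+g$ with $g\in k\langle x,y\rangle_3$. The second case is (II), and
rescaling $z$ turns the third into (III). In the first, write
$g\sim\a x^3+\b y^3+xy(\gamma x+\delta y)$ and take $z+\gamma x+\delta y$ as the new $z$
to get (I).
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm.dichotomy}(2).}
To each shape we attach two words:
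$$
\begin{array}{|c|c|c|}
\hline
\hbox{shape} & \hbox{two words} & \hbox{length-2 subwords of their products}\\
\hline
{\rm(I)} & z,\ \ zyx & zz,\ zy,\ yx,\ xz\\
{\rm(II)} & z,\ \ zy & zz,\ zy,\ yz\\
{\rm(III)} & zx,\ \ zy & zx,\ zy,\ xz,\ yz\\
\hline
\end{array}
$$
No word in the last column occurs in $\pd_x\sfw$, $\pd_y\sfw$, or $\pd_z\sfw$. So no
product of the two words occurs in any element of the defining ideal. Different products
are different words, because the letter $z$ marks the start of each factor. The products
are therefore linearly independent in $A$, that is, the two words generate a free
algebra. In particular $\dim A_{\le3n}\ge2^n$, and $A$ is not 3-CY by Proposition
\ref{prop.formal}(2).
\hfill$\square$\medskip

Thus $J(\sfw)$ fails to be 3-CY exactly when $\sfw$ has shape (I), (II), or (III) in some
basis. Shape (I) has $\mu=\frac12$, and the other two have $\mu=0$. This accounts for the
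two columns of Table \ref{main.table}.

\section{The classification when $c(\sfw)=s(\sfw)$}
\label{sect.sym}

\begin{prop}
\label{prop.sym}
Suppose $\mu=0$. Then $J(\sfw)$ fails to be 3-Calabi-Yau if and only if $E$ is in the top
block of Table \ref{main.table} or is smooth with $j(E)=0$.
\end{prop}
\begin{pf}
By \S\ref{ssect.equiv}, $f$ determines the class of $\sfw$. So $J(\sfw)$ fails to be 3-CY
if and only if $f$ is $\a x^2z+g(x,y)$ or $z^3+g(x,y)$ in some basis. By
\S\ref{ssect.cubics}(a), the first form describes the top block.

Consider the second form. If $g$ is zero or has a repeated factor, we may assume that
$x^2$ divides $g$, and then $f$ has the first form with $y$ and $z$ interchanged. If $g$
has three distinct factors, we may assume $g=y^3-x^2y$. Then $E$ is $x^2y=z^3+y^3$, a
smooth Weierstrass cubic with $j=0$. Conversely, a Weierstrass equation
$y^2z=x^3+\b z^3$ has the second form once the variables are renamed.
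\end{pf}

\section{The classification when $c(\sfw)\ne s(\sfw)$}
\label{sect.nonsym}

\subsection{}
Now only shape (I) can occur.

\begin{prop}
\label{prop.nonsym}
Suppose $\mu\ne0$. If $E$ is not in the middle block of Table \ref{main.table}, then
$J(\sfw)$ is 3-Calabi-Yau. If it is, take any basis in which $f=xyz+g$ with
$g=\a x^3+\b y^3$. Then the following are equivalent:
\begin{enumerate}
\item $J(\sfw)$ is not 3-Calabi-Yau;
\item $4\mu^2=1$;
\item either $E$ is a triangle and $H(f)=8\mu^2f$, or $E$ is not a triangle and $E'$ is.
\end{enumerate}
\end{prop}
\begin{pf}
If $J(\sfw)$ is not 3-CY, then $\sfw$ has shape (I), so $E$ is in the middle block by
\S\ref{ssect.cubics}(b). This proves the first assertion.

(2)$\Leftrightarrow$(3).
For $\gamma,\delta\in k$, the form $\gamma xyz+\delta g$ defines a triangle if and only
if $\gamma\ne0$ and $\delta g=0$. Indeed, the equation of a triangle involves all three
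variables, so $\gamma\ne0$. The tangents $x=0$ and $y=0$ at the node $(0,0,1)$ must then
be sides, so $xy$ divides $\delta g$, which forces $\delta g=0$. In particular, $E$ is a
triangle if and only if $g=0$. Next,
$$
H(f)=\det\begin{pmatrix}6\a x&z&y\\ z&6\b y&x\\ y&x&0\end{pmatrix}=2xyz-6g,
$$
so
$$
H(f)+24\mu^2f=(2+24\mu^2)\,xyz+6(4\mu^2-1)\,g .
$$
If $g=0$, then $H(f)=8\mu^2f$ exactly when $4\mu^2=1$. If $g\ne0$, then $E'$ is a
triangle exactly when $4\mu^2=1$, its equation then being $8xyz=0$.

(2)$\Rightarrow$(1).
By \S\ref{ssect.equiv}, $\sfw\sim(\frac12+\mu)xyz+(\frac12-\mu)yxz+\a x^3+\b y^3$. For
$\mu=\pm\frac12$ this has shape (I), after interchanging $x$ and $y$ if necessary.

(1)$\Rightarrow$(3).
Condition (3) is independent of the basis, so we may check it in a basis in which $\sfw$
has shape (I). There $f$ has the form in the statement and $\mu=\frac12$, so (3) follows
from the implication (2)$\Rightarrow$(3).
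\end{pf}

Propositions \ref{prop.sym} and \ref{prop.nonsym} prove Theorem \ref{thm.main}. Condition
(2) also shows that for each $f$ in the middle block exactly two values of $\mu$ are
excluded.

\subsection{The nine exceptional algebras}
\label{ssect.nine}
If $c(\sfw)=0$, then $J(\sfw)=TV$, which is a domain and is not 3-CY. So the hypothesis
$\sfw\ne0$ in \cite[Thm.~1.5, Cor.~1.6]{MS} has to be read as $c(\sfw)\ne0$.

\begin{cor}
Among the algebras $J(\sfw)$ with $c(\sfw)\ne0$, exactly nine, up to isomorphism, are not
3-Calabi-Yau. For $c(\sfw)\ne0$ the following are equivalent:
\begin{enumerate}
\item $J(\sfw)$ is 3-Calabi-Yau;
\item $uv\ne0$ in $J(\sfw)$ for all $u,v\in V-\{0\}$;
\item $J(\sfw)$ is a domain.
\end{enumerate}
\end{cor}
\begin{pf}
Use the standard equations of the six curves in Proposition \ref{prop.sym}, and rescale
and rotate the variables in shape (I). This shows that a degenerate $\sfw$ with
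$c(\sfw)\ne0$ is equivalent, in some basis, to one of
$$
\begin{array}{lll}
x^3, & x^2y, & x^3+y^3,\\
x^2z+xy^2, & x^2z+y^3,\qquad & x^3+y^3+z^3,\\
xyz+x^3+y^3,\qquad & xyz+x^3, & xyz.
\end{array}
$$
The space $R$ of relations has dimensions $1,2,2$ along the first row, and dimension 3
elsewhere. It consists of symmetric tensors in the second row but not in the third. The
number of rank-one tensors in $R$, up to scalars, is $1,1,2$ along the first row and
$1,2,3$ along each of the others. So the nine algebras are distinct as graded algebras.
They are then distinct as algebras, because isomorphic connected graded algebras that are
finitely generated in degree one are isomorphic as graded algebras \cite{BZ}.

Each of the nine has $x^2=0$ or $xy=0$ as a relation, so (2) implies (1). Lemma
\ref{lem.nzd} gives the converse, and (3) trivially implies (2). Finally, if $J(\sfw)$ is
3-CY, then Proposition \ref{prop.formal}(2) and its proof show that it is Artin-Schelter
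regular of dimension 3. Such algebras, when generated in degree one, are noetherian
\cite{ATV1} and are domains \cite[Thm.~3.9]{ATV2}.
\end{pf}

\section{The point scheme}
\label{sect.pt}

\begin{prop}[{\cite[Thm.~1.2]{MS}}]
If $J(\sfw)$ is 3-Calabi-Yau, then its point scheme is $E'$.
\end{prop}
\begin{pf}
The point scheme of a 3-dimensional regular algebra with quadratic relations $\sM\sfx$ is
the zero scheme of the commutative determinant of $\sM$ \cite[Cor.~3.13]{ATV1}. The value
of $\sM$ at $p$ is $N_p^\sT$. From $c(\sfw)=s(\sfw)+\mu\sfw_0$ we get $N_p=S+\mu K$,
where
$$
S=\tfrac12\nabla^2f(p),\qquad
K=\begin{pmatrix}0&p_3&-p_2\\-p_3&0&p_1\\p_2&-p_1&0\end{pmatrix}.
$$
Transposing shows that $\det(S+\mu K)$ is even in $\mu$. The coefficient of $\mu^2$ is
$\tr(S\adj K)$. Since $\adj K=pp^\sT$, this is $p^\sT Sp$, which equals $3f(p)$ by
Euler's formula. Hence $8\det\sM=H(f)+24\mu^2f$.
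\end{pf}

\end{document}
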